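\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Psys}{P_{\rm sys}}

\title{Kill Chains with Dependent Steps: Sharp Risk Bounds for\\ Quantum Communication Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kill-chain risk ratings for quantum communication systems multiply the success probabilities $p_i$ of the attack steps. This understates the risk when steps benefit from the same access, tools or expertise.
We remove the independence assumption for an arbitrary library of kill chains. The steps may be any increasing functions of independent hidden causes, and the analyst need only know which steps each cause can affect.
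We prove that evaluating the independent model at the values $p_i^{x_i}$ always bounds the probability of compromise if and only if the exponents sum to at most one wherever a cause meets a chain. In particular, if each cause affects at most $M$ steps of any one chain, it suffices to replace $p_i$ by $p_i^{1/M}$. Under an explicit balance condition this gives the exact worst case. We also find the optimal $M$ when latent Gaussian correlation is present as well.
The main inequality contains the Harris and van den Berg--Kesten inequalities and, for increasing events, strengthens Finner's inequality to stochastic domination.
For the Photon-Number Splitting chain of the SQOUT framework, causes shared by pairs of steps can raise the success probability from $2.14\times10^{-7}$ to $4.62\times10^{-4}$, and no further. The rating then changes from Medium to High.
\end{abstract}

\textbf{Keywords:} Quantum key distribution, Risk assessment, Kill chain, Attack tree, Common cause, Stochastic domination, Correlation inequality

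%=========================================================
\section{Introduction}\label{sec:intro}

An attack on a deployed Quantum Key Distribution (QKD) link involves more than a quantum exploit. The adversary must also study the equipment, build tools, reach the fibre and process the intercepted data. The SQOUT framework of Krelina, Sorger and Dirks \cite{SQOUT} models such an attack as a kill chain, gives step $i$ a success probability $p_i$, and derives an ISO/IEC~27005 rating from
\begin{equation}\label{eq:sqout}
P_{\rm chain}=\prod_i p_i,\qquad P_{\rm adj}=P_{\rm chain}^{1/M},
\end{equation}
where the analyst chooses $M$ to reflect the threat context. The product presumes independent steps, and \cite{SQOUT} leaves dependence to future work.

The obstacle is a lack of data. An analyst can often say which steps rely on the same resource, but there is no incident record from which to estimate how strongly they do so. We show that this qualitative information is enough for a guaranteed rating, even when many chains overlap and the adversary needs to complete only one.

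\subsection{Overview of Related Work}

Quantitative attack-tree algorithms normally take the basic steps to be independent \cite{LBS}. Dependence can be added through a Bayesian network whose conditional probabilities are supplied \cite{KPS}. In the quantum setting, Alotaibi, Fetais and Al-Kuwari \cite{AFA} treat the two layers of a hybrid key exchange under common causes of given probability. At the other extreme, one can optimise over all joint laws with the given marginals \cite{Hailperin,Iskandar}. For a single chain this returns $\min_i p_i$, so every obstacle but one is ignored.

Between these extremes, the closest result is Finner's inequality \cite{Finner}. If events are functions of independent variables and each variable is read by at most $M$ events, then they all occur with probability at most $\prod_i p_i^{1/M}$. Chen, Dafnis and Paouris \cite{CDP} give a Gaussian counterpart. These results bound a single chain, and their extensions \cite{GLSS,SSV} bound the number of successful steps. Covering every attack tree requires stochastic domination by independent variables. The theorem of Liggett, Schonmann and Stacey \cite{LSS} provides it when the dependency graph has bounded degree and the probabilities are small in terms of that degree. Liggett and Steif \cite{LS} give sharp criteria for measures with symmetry and conditional FKG properties. Our models need satisfy none of these hypotheses.

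A second line of work replaces a shared variable by independent copies. It includes McDiarmid's percolation comparisons for disjoint groups of components \cite{McDiarmid}, the van den Berg--Kesten (BK) inequality \cite{BK} and its extensions \cite{BaronKahn,MPR}, and the dissociation bounds of Gatterbauer and Suciu \cite{GS}. The last of these already uses adjusted probabilities: copies of a Boolean variable of probability $p$ that occur in different conjuncts receive probabilities with product $p$. There the shared variables and their probabilities are known. In our setting the causes are hidden, each step may combine any number of them in an unknown way, and only the step probabilities are given.

\subsection{Novelty of the Current Work}

We make four contributions.
\begin{itemize}
\item We determine all exponents for which the independent model bounds the true risk, from above or from below, for every library and every pattern of shared causes (Theorem~\ref{thm:main}). One consequence is a sharp domination theorem with no restriction on the dependency degree or on the probabilities (Corollary~\ref{cor:dom}).
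\item We find the least safe value of $M$ when shared causes and diffuse correlation act together (Theorem~\ref{thm:mixed}). This turns the adjustment in \eqref{eq:sqout} into a proved bound and extends it from one chain to all attack trees.
\item We obtain the exact worst-case probability for libraries of any shape whose step probabilities satisfy a balance condition (Theorem~\ref{thm:exact}). It can be exponentially smaller than the bounds obtained by applying Finner's inequality to each chain or to each stage.
\item We compute exact worst-case ratings for the two case studies of \cite{SQOUT}, separately and jointly.
\end{itemize}

\subsection{Paper Outline}

Section~\ref{sec:rta} explains how dependence affects a rating. Section~\ref{sec:tax} defines the attack and dependence models, and Section~\ref{sec:example} introduces the running example. Section~\ref{sec:method} contains the theorems, their proofs and the case studies. Section~\ref{sec:concl} concludes.

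%=========================================================
\section{Risk and Threat Assessment under Dependence}\label{sec:rta}

It is noted in \cite{SQOUT} that positive dependence makes $P_{\rm chain}$ a lower bound on the success probability, and the estimate is described there as conservative for that reason. A defender who wishes to accept a risk needs an upper bound instead.

When there are several chains, even the direction of the error is unclear. Take two steps of probability $p$ that always succeed or fail together. If both are required, the true probability $p$ exceeds the independent estimate $p^2$. If either suffices, it lies below the independent estimate $2p-p^2$. A realistic threat model contains both situations, and the same pair of steps may be jointly required in one chain while offering alternative routes elsewhere.

%=========================================================
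\section{Taxonomy of Attack Libraries and Dependencies}\label{sec:tax}

\subsection{Defining Libraries}

Number the steps $1,\dots,N$. Let $X_i\in\{0,1\}$ record whether step $i$ would succeed if attempted, and let $p_i=\Pr(X_i=1)$ be its marginal probability.

A \emph{kill chain} is a nonempty set of steps. A \emph{library} $\cK$ is a nonempty family of chains, none of which contains another. For $z\in\{0,1\}^N$, put $F(z)=1$ if some $K\in\cK$ has $z_i=1$ for all $i\in K$, and $F(z)=0$ otherwise. The probability of compromise is
\[
\Psys=\E F(X).
\]
Every nonconstant nondecreasing Boolean function arises in this way. Libraries therefore cover AND/OR attack trees with shared leaves, voting gates and reachability in attack graphs. A \emph{blocking set} is a minimal set of steps that meets every chain.

The \emph{independent evaluation} of the library is the polynomial
\[
G(r)=\E F(Z),\qquad Z_1,\dots,Z_N\in\{0,1\}\text{ independent},\quad \Pr(Z_i=1)=r_i .
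\]
It is nondecreasing and affine in each $r_i$. For a single chain, $G(p)=P_{\rm chain}$. We write $p^x=(p_1^{x_1},\dots,p_N^{x_N})$ and $x(T)=\sum_{i\in T}x_i$. Vectors are compared coordinatewise.

\subsection{Dependence Mechanisms}

We distinguish two mechanisms.
\begin{itemize}
\item \textbf{Shared causes.} A \emph{cause structure} $\cS$ is a family of sets of steps that covers $\{1,\dots,N\}$. An \emph{$\cS$-model} consists of finitely many independent real random variables $U_1,\dots,U_m$, called causes, and outcomes $X_i=f_i(U_1,\dots,U_m)$. Each $f_i$ is Borel measurable and nondecreasing in every argument. Each cause has a \emph{scope}, contained in some member of $\cS$, and $f_i$ depends on $U_j$ only if $i$ lies in the scope of $U_j$. The number of causes, their laws and the functions $f_i$ are otherwise arbitrary. Noise private to one step is always allowed.

\item \textbf{Diffuse correlation.} An influence such as general skill may affect all steps weakly. Let $\Sigma$ be an $N\times N$ correlation matrix with nonnegative entries, and let $Y$ be a centred Gaussian vector with covariance $\Sigma$, independent of the causes. An \emph{$(\cS,\Sigma)$-model} is defined as above, except that $X_i=f_i(U_1,\dots,U_m,Y_i)$ may also be a nondecreasing function of $Y_i$.
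\end{itemize}
The relevant parameters of the two mechanisms are
\begin{equation}\label{eq:params}
\omega=\max_{K\in\cK,\;S\in\cS}|K\cap S|,
\qquad
\lambda=\max_{K\in\cK}\lambda_{\max}(\Sigma_K),
\end{equation}
where $\Sigma_K$ is the principal submatrix indexed by $K$ and $\lambda_{\max}$ is the largest eigenvalue. We call $\omega$ the \emph{overlap}. Both parameters are at least~$1$, and both are measured within single chains. A cause may therefore affect many steps of the library and still have small overlap.

\paragraph{Bayesian Networks.}
The extension proposed in \cite{SQOUT} is covered whenever success at one node never hinders another. Consider a Bayesian network with binary nodes $V_v$, some of which may be hidden. Suppose that each conditional success probability $\theta_v$ is nondecreasing in the parents of $v$. The network can be sampled as $V_v=\mathbf 1\{U_v>1-\theta_v(\text{parents})\}$ with independent uniform $U_v$. By induction along the network, every node is nondecreasing in the $U_v$, and $U_v$ affects only $v$ and its descendants. This is an $\cS$-model, where $\cS$ lists for each root the steps among that root and its descendants. The bounds below thus hold for all such conditional probability tables with the given marginals.

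%=========================================================
\section{Kill Chain Example}\label{sec:example}

The case studies of \cite{SQOUT} are a Photon-Number Splitting (PNS) attack \cite{BLMS} and a detector-blinding attack \cite{Lydersen}. Each has nine steps. Five steps have the same name and score in both chains, and we identify them to obtain the 13-step library of Table~\ref{tab:steps}.

\begin{table}[htb!]
\centering\small
\begin{tabular}{|lc|lc|lc|}
\hline
\textbf{Both chains} & $p_i$ & \textbf{PNS only} & $p_i$ & \textbf{Blinding only} & $p_i$\\\hline
Channel information & 0.160 & Module information & 0.080 & Detector information & 0.160\\
Cyber tools & 0.160 & Apparatus & 0.128 & Apparatus & 0.320\\
Classical eavesdropping & 0.288 & Execution & 0.192 & Execution & 0.576\\
Fibre tap & 0.256 & Post-processing & 0.240 & Post-processing & 0.240\\
Key abuse & 0.240 & & & &\\\hline
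\end{tabular}
\caption{Step probabilities from \cite{SQOUT}, grouped by the chains that use them.}
\label{tab:steps}
\end{table}

Let $a(r)$, $b(r)$ and $c(r)$ be the products of the $r_i$ over the three groups, in the order shown. Then
\begin{equation}\label{eq:Gex}
G=a\,(b+c-bc).
\end{equation}
At $r=p$ we have $a\approx4.530\times10^{-4}$, $b\approx4.719\times10^{-4}$ and $c\approx7.078\times10^{-3}$.

%=========================================================
\section{Methodology: Risk Analysis and Evaluation}\label{sec:method}

\subsection{Context Establishment}

Before scoring, the analyst records:
\begin{itemize}
\item \emph{Attacks:} the library $\cK$ and the probabilities $p_i$. Upper estimates of the $p_i$ suffice for the upper bounds, since $G$ is nondecreasing.
\item \emph{Shared resources:} the structure $\cS$, or only a bound on the overlap $\omega$.
\item \emph{Residual correlation:} the matrix $\Sigma$, or only a bound $\rho$ on its entries for distinct steps of the same chain. Bounding an eigenvalue by the largest row sum gives $\lambda\le1+(\max_K|K|-1)\rho$.
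\end{itemize}

\subsection{Risk Analysis}

\subsubsection{Likelihood under Shared Causes}

\begin{theorem}\label{thm:main}
Let $\cK$ be a library, $\cS$ a cause structure and $x\in(0,1]^N$. The bound
\begin{equation}\label{eq:upper}
\Psys\le G(p^x)
\end{equation}
holds for every $\cS$-model, with $p$ its vector of marginals, if and only if
\begin{equation}\label{eq:cond}
x(K\cap S)\le1\qquad\text{for all }K\in\cK,\ S\in\cS .
\end{equation}
Likewise, $\Psys\ge G\bigl(1-(1-p)^x\bigr)$ holds for every $\cS$-model if and only if $x(B\cap S)\le1$ for all blocking sets $B$ and all $S\in\cS$.
\end{theorem}

The proof reveals the causes one at a time and follows the continuous function
\[
\Phi(q)=G(q^x),\qquad q\in[0,1]^N,
\]
evaluated at the conditional success probabilities. This is the usual scheme for product-space inequalities, including Finner's. For a general library, however, $\Phi$ is not concave, so Jensen's inequality does not apply directly. We show that $\Phi$ is concave in the directions in which a single cause can move $q$, and that this suffices. Concavity along nonnegative directions is also familiar from multilinear extensions of submodular functions \cite{CCPV}, but our $F$ need not be submodular.

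\paragraph{Critical Steps.}
For $z\in\{0,1\}^N$, let $z^{i\to t}$ denote $z$ with coordinate $i$ set to $t$. Define the set of \emph{critical} steps
\[
C(z)=\{i:\ z_i=1,\ F(z)=1,\ F(z^{i\to0})=0\}.
\]
If $F(z)=0$, this set is empty. If $z$ completes a chain $K$, then no step outside $K$ is critical. Hence
\begin{equation}\label{eq:crit}
\text{every }C(z)\text{ is contained in some }K\in\cK .
\end{equation}

\begin{lemma}\label{lem:hess}
Let $q\in(0,1)^N$ and $h\in[0,\infty)^N$, and put $g_i=h_i/q_i$. Let $A$ be a symmetric matrix with nonnegative entries and unit diagonal. Let $Z$ have independent coordinates with means $r=q^x$, and write $C=C(Z)$. Then
\begin{equation}\label{eq:hess}
\sum_{i,l}A_{il}h_ih_l\,\partial_i\partial_l\Phi(q)\;\le\;
\E\Bigl[\sum_{i,l\in C}A_{il}\,x_ig_i\,x_lg_l-\sum_{i\in C}x_ig_i^2\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Since $G$ is affine in $r_i$, we have $\partial_i^2G=0$ and $\partial_iG(r)=\E[F(Z^{i\to1})-F(Z^{i\to0})]$. The difference in brackets is $0$ or $1$ and is independent of $Z_i$. Therefore
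\[
r_i\,\partial_iG(r)=\Pr(i\in C).
\]
For $i\ne l$, let $F_{st}$ be the value of $F$ at $Z$ with coordinates $i$ and $l$ set to $s$ and $t$. Then
\[
\partial_i\partial_lG(r)=\E[F_{11}-F_{10}-F_{01}+F_{00}].
\]
If $F_{00}=1$, all four values equal $1$ and the bracket vanishes. If $F_{00}=0$, the bracket is $F_{11}-F_{10}-F_{01}$. In both cases it is at most the indicator of the event $\{F_{11}=1,\ F_{10}=F_{01}=0\}$. That event is independent of $(Z_i,Z_l)$, and its intersection with $\{Z_i=Z_l=1\}$ is $\{i,l\in C\}$. Thus
\[
r_ir_l\,\partial_i\partial_lG(r)\le\Pr(i,l\in C).
\]
The chain rule with $r_i=q_i^{x_i}$ now gives
\[
q_i^2\,\partial_i^2\Phi(q)=(x_i^2-x_i)\Pr(i\in C),\qquad
q_iq_l\,\partial_i\partial_l\Phi(q)\le x_ix_l\Pr(i,l\in C)\quad(i\ne l).
\]
Multiply the first relation by $g_i^2$ and the second by $A_{il}g_ig_l\ge0$, and sum.
\end{proof}

\paragraph{The Effect of One Cause.}

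\begin{lemma}\label{lem:jensen}
Assume \eqref{eq:cond} and let $S\in\cS$. Let $q:\mathbb R\to[0,1]^N$ be nondecreasing, with $q_i$ constant for $i\notin S$. Then every real random variable $U$ satisfies
\[
\E\,\Phi(q(U))\le\Phi(\E\,q(U)).
\]
\end{lemma}

\begin{proof}
Let $h\ge0$ vanish outside $S$, and apply Lemma~\ref{lem:hess} with all entries of $A$ equal to $1$. By the Cauchy--Schwarz inequality, \eqref{eq:crit} and \eqref{eq:cond},
\[
\Bigl(\sum_{i\in C\cap S}x_ig_i\Bigr)^2\le x(C\cap S)\sum_{i\in C\cap S}x_ig_i^2\le\sum_{i\in C\cap S}x_ig_i^2 .
\]
So the second derivative of $\Phi$ in direction $h$ is nonpositive throughout the open cube. Consequently $\Phi$ is concave on the line segment from $u$ to $v$ whenever $u\le v$ and the two points agree outside $S$. This extends to the closed cube by continuity: apply $t\mapsto\varepsilon+(1-2\varepsilon)t$ to every coordinate and let $\varepsilon\to0$.

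Suppose first that $q$ takes finitely many values. Those taken with positive probability are totally ordered, say $v_1\le\dots\le v_n$, with probabilities $\pi_1,\dots,\pi_n$, and they agree outside $S$. If $n\ge2$, replace $v_1$ and $v_2$ by the single point $(\pi_1v_1+\pi_2v_2)/(\pi_1+\pi_2)$ with probability $\pi_1+\pi_2$. This preserves the mean, the total order and the agreement outside $S$. By the concavity just proved, it does not decrease the expectation of $\Phi$. After $n-1$ such replacements only the mean remains, which proves the claim in this case.

In general, apply the finite case to $\lfloor nq\rfloor/n$, rounded coordinatewise. These functions satisfy the same hypotheses and converge uniformly to $q$, and $\Phi$ is uniformly continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} For $0\le j\le m$ define
\[
q^{(j)}_i(u_1,\dots,u_j)=\E\,f_i(u_1,\dots,u_j,U_{j+1},\dots,U_m),
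\]
and put $Q^{(j)}=q^{(j)}(U_1,\dots,U_j)$. Then $Q^{(0)}=p$ and $Q^{(m)}=X$. Fix $u_1,\dots,u_{j-1}$. As a function of $u_j$, the vector $q^{(j)}$ is nondecreasing, and its coordinates outside the scope of $U_j$ are constant. Its average over $U_j$ is $q^{(j-1)}$. Lemma~\ref{lem:jensen} and the independence of the causes give $\E\,\Phi(Q^{(j)})\le\E\,\Phi(Q^{(j-1)})$. Since $\Phi=F$ on $\{0,1\}^N$,
\[
\Psys=\E\,\Phi(Q^{(m)})\le\Phi(Q^{(0)})=G(p^x).
\]

\emph{Necessity.} Let $T=K\cap S$ be nonempty, and let $\xi$ be a Bernoulli variable of mean $t\in(0,1)$. Consider the $\cS$-model
\begin{equation}\label{eq:test}
X_i=\xi\ \ (i\in T),\qquad X_i=1\ \ (i\in K\setminus T),\qquad X_i=0\ \ (i\notin K).
\end{equation}
No other chain is contained in $K$, so $\Psys=t$ and $G(p^x)=t^{x(T)}$. Hence \eqref{eq:upper} forces $x(T)\le1$.

\emph{Lower bound.} The function $F^*(z)=1-F(1-z)$ is that of the library of blocking sets, and its independent evaluation is $G^*(r)=1-G(1-r)$. Negating the causes shows that $1-X$ is an $\cS$-model exactly when $X$ is. The claimed lower bound is the inequality $\E F^*(1-X)\le G^*((1-p)^x)$, so the part already proved applies.
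\end{proof}

If all $p_i$ are positive, \eqref{eq:upper} also holds for $x\in[0,1]^N$ satisfying \eqref{eq:cond}. To see this, use the exponents $(1-\varepsilon)x_i+\varepsilon/N$ and let $\varepsilon\to0$.

\begin{corollary}\label{cor:overlap}
Every $\cS$-model satisfies $\Psys\le G(p^{1/\omega})$. This adjustment is the smallest possible: if $\psi:[0,1]\to[0,1]$ has $\psi(0)=0$ and $\Psys\le G(\psi(p_1),\dots,\psi(p_N))$ for every $\cS$-model, then $\psi(t)\ge t^{1/\omega}$ for all $t$. In particular, assuming independence is safe for all $\cS$-models if and only if $\omega=1$.
\end{corollary}

\begin{proof}
The exponents $x_i=1/\omega$ satisfy \eqref{eq:cond}. For the converse, the model \eqref{eq:test} with $|T|=\omega$ and any $t\in[0,1]$ gives $t\le\psi(t)^{\omega}\psi(1)^{|K|-\omega}\le\psi(t)^\omega$.
\end{proof}

\begin{corollary}\label{cor:dom}
Let $X_1,\dots,X_N$ be nondecreasing Boolean functions of finitely many independent real variables, each of which is read by at most $k$ of the functions. Let $Z^-$ and $Z^+$ have independent Bernoulli coordinates with means $1-(1-p_i)^{1/k}$ and $p_i^{1/k}$, respectively. Then
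\[
\E H(Z^-)\le\E H(X)\le\E H(Z^+)
\]
for every nondecreasing $H:\{0,1\}^N\to\mathbb R$.
\end{corollary}

\begin{proof}
The exponents $x_i=1/k$ satisfy both conditions of Theorem~\ref{thm:main} for every library. Every nondecreasing $H$ is a constant plus a nonnegative combination of nonconstant nondecreasing Boolean functions.
\end{proof}

Taking $k$ copies of one Bernoulli variable shows that neither parameter can be improved. A single $X_i$ may read any number of variables, so all pairs of steps can be dependent even when $k=2$.

\subsubsection{Diffuse Correlation and the Global Adjustment}

The next result shows that the costs of the two mechanisms do not accumulate. Only the larger parameter in \eqref{eq:params} matters.

\begin{theorem}\label{thm:mixed}
Let $M\ge1$ be real. The bound $\Psys\le G(p^{1/M})$ holds for every $(\cS,\Sigma)$-model if and only if $M\ge\max\{\omega,\lambda\}$.
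\end{theorem}

The proof combines Lemma~\ref{lem:hess} with the Brownian interpolation of Neveu \cite{Neveu}. Related Hessian conditions for Gaussian inequalities appear in \cite{Neeman}.

\begin{proof}
\emph{Sufficiency.} Take $x_i=1/M$ and put $\varphi_i(y)=\E f_i(U_1,\dots,U_m,y)$. Each $\varphi_i$ is nondecreasing, and $\E\varphi_i(Y_i)=p_i$. Conditionally on $Y$, the outcomes form an $\cS$-model with marginals $\varphi_i(Y_i)$. As $M\ge\omega$, Theorem~\ref{thm:main} reduces the claim to
\begin{equation}\label{eq:gauss}
\E\,\Phi\bigl(\varphi_1(Y_1),\dots,\varphi_N(Y_N)\bigr)\le\Phi\bigl(\E\varphi_1(Y_1),\dots,\E\varphi_N(Y_N)\bigr).
\end{equation}
By uniform continuity of $\Phi$, we may assume that each $\varphi_i$ takes values in $[\varepsilon,1-\varepsilon]$ for some $\varepsilon>0$.

Write $Y=W(1)$, where $W$ is a Brownian motion started at $0$ with covariance $\Sigma$. For $s<1$ let $u_i(s,y)=\E\varphi_i(y+\sqrt{1-s}\,\gamma)$, with $\gamma$ standard normal. This function is smooth and nondecreasing in $y$. The process $q_i(s)=u_i(s,W_i(s))$ is the conditional expectation of $\varphi_i(Y_i)$ given $W$ up to time $s$. It is therefore a martingale in $[\varepsilon,1-\varepsilon]$, it tends to $\varphi_i(Y_i)$ almost surely as $s\uparrow1$, and
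\[
dq_i=h_i\,dW_i,\qquad h_i(s)=\partial_yu_i(s,W_i(s))\ge0 .
\]
By It\^o's formula, the drift of $\Phi(q(s))$ is half the left side of \eqref{eq:hess} with $A=\Sigma$. The bracket on the right side is
\[
M^{-2}\,g_C^{\mathsf T}\Sigma_C\,g_C-M^{-1}\|g_C\|^2 .
\]
By \eqref{eq:crit}, $\Sigma_C$ is a principal submatrix of some $\Sigma_K$, so its eigenvalues are at most $\lambda\le M$. The drift is thus nonpositive. Hence $\Phi(q(s))$ is a bounded local supermartingale, and so a supermartingale. Letting $s\uparrow1$ proves \eqref{eq:gauss}.

\emph{Necessity.} Models that ignore $Y$ force $M\ge\omega$, by Theorem~\ref{thm:main}. Choose $K$ attaining $\lambda$. By the Perron--Frobenius theorem, $\Sigma_K$ has a nonnegative unit eigenvector for $\lambda$. Let $T$ be its support and $v$ its restriction to $T$, so that $\Sigma_Tv=\lambda v$. Set $X_i=\mathbf 1\{Y_i>\theta v_i\}$ on $T$, $X_i=1$ on $K\setminus T$ and $X_i=0$ outside $K$. The Gaussian tail estimate gives
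\[
G(p^{1/M})=\exp\bigl(-\theta^2/(2M)+o(\theta^2)\bigr)\qquad(\theta\to\infty).
\]
The variable $\xi=v^{\mathsf T}Y_T$ has variance $\lambda$. It is uncorrelated with $Y_T-\xi v$, and hence independent of it. Fix $\kappa$ such that $Y_i-\xi v_i>-\kappa v_i$ for all $i\in T$ with probability at least $1/2$. Then
\[
\Psys\ge\tfrac12\Pr(\xi>\theta+\kappa)=\exp\bigl(-\theta^2/(2\lambda)+o(\theta^2)\bigr).
\]
Comparing exponents gives $M\ge\lambda$.
\end{proof}

For one chain, $G(p^{1/M})$ is the quantity $P_{\rm adj}$ of \eqref{eq:sqout}. In \cite{SQOUT} the parameter $M$ expresses a judgement about the threat environment, whereas here it is determined by the dependence. An analyst who wants both effects should first adjust the $p_i$ for the environment and then apply Theorem~\ref{thm:mixed}.

\subsubsection{Exact Worst-Case Likelihood}

Discard the steps that lie in no chain. A \emph{segment} is a maximal set of steps that belong to exactly the same chains. The three groups of Table~\ref{tab:steps} are examples. Call a segment $T$ \emph{$M$-balanced} if
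\begin{equation}\label{eq:bal}
\prod_{i\in T}p_i^{1/M}\le\min_{i\in T}p_i .
\end{equation}
Equivalently, no step contributes more than a fraction $1/M$ of the total difficulty $\sum_{i\in T}\ln(1/p_i)$.

\begin{theorem}\label{thm:exact}
Let $M$ be a positive integer and $p\in(0,1]^N$, and suppose that every segment is $M$-balanced. Consider all $(\cS,\Sigma)$-models with marginals $p$, over all $\cS$ and $\Sigma$ with $\max\{\omega,\lambda\}\le M$. The maximum of $\Psys$ over these models equals $G(p^{1/M})$. It is attained with at most $N$ binary causes, each affecting $M$ steps, and no Gaussian component.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:mixed} gives the upper bound. To attain it we borrow McNaughton's wrap-around rule from scheduling \cite{McNaughton}.

Fix a segment $T$, and put $w_i=\ln(1/p_i)$ and $\tau=w(T)/M$. If $\tau=0$, let all steps of $T$ succeed surely. Otherwise lay half-open arcs of lengths $w_i$, $i\in T$, end to end around a circle of circumference $\tau$. Together they wind round exactly $M$ times. By \eqref{eq:bal} we have $w_i\le\tau$, so no arc overlaps itself. The endpoints therefore cut the circle into at most $|T|$ pieces, each lying in the arcs of exactly $M$ steps.

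Give each piece $J$ an independent Bernoulli cause of mean $e^{-|J|}$, where $|J|$ is its length. Let step $i$ succeed exactly when all causes on its arc equal $1$. Then $\Pr(X_i=1)=e^{-w_i}=p_i$. All steps of $T$ succeed exactly when all these causes equal $1$, which has probability $e^{-\tau}=\prod_{i\in T}p_i^{1/M}$.

Carry out this construction independently for every segment. Each chain is a union of segments, so $F(X)$ depends only on which segments succeed in full. These events are independent, and they have the same probabilities as for independent steps with means $p_i^{1/M}$. Hence $\Psys=G(p^{1/M})$.
\end{proof}

\subsection{Risk Evaluation}

We keep the scale of \cite{SQOUT}. The likelihood level $L(P)\in\{1,\dots,5\}$ rises by one at each of the thresholds $10^{-8}$, $10^{-6}$, $10^{-4}$ and $10^{-2}$, and the rating for impact $I$ is $R=L\times I$. Since $L$ is nondecreasing,
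\[
R^{+}=L\bigl(G(p^{1/M})\bigr)\times I,\qquad M=\max\{\omega,\lambda\},
\]
is an upper bound on the true rating. When there are only shared causes and $\cS$ is known, any exponents satisfying \eqref{eq:cond} may be used instead.

The bound costs one evaluation of the independent model, so existing algorithms \cite{LBS} apply unchanged. In an AND/OR tree, condition \eqref{eq:cond} can be checked without listing the chains. For each $S$, give leaf $i$ the value $x_i$ if $i\in S$ and $0$ otherwise, then add at AND gates and take maxima at OR gates. If no leaf is repeated, the root receives $\max_Kx(K\cap S)$. With repeated leaves it receives an upper bound, so passing the test is still sufficient.

\subsection{Example: PNS and Detector-Blinding Kill Chains}

We evaluate the library of Section~\ref{sec:example} under three illustrative assumptions. As in \cite{SQOUT} we take $I=5$, so $L=2$ is rated Medium and $L\ge3$ is rated High.

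\paragraph{Weak Diffuse Correlation.}
Suppose that no cause is shared and that latent correlations within each chain are at most $1/80$. Both chains have nine steps, so $\lambda\le1.1$. Theorem~\ref{thm:mixed} bounds the PNS probability by $P_{\rm chain}^{1/1.1}<10^{-6}$. The Medium rating of \cite{SQOUT} is thus guaranteed under this assumption.

\paragraph{Two Named Resources.}
Suppose that physical access affects both classical eavesdropping and the fibre tap, a dependence suggested in \cite{SQOUT}. Suppose also that an optical laboratory affects both apparatus steps and both execution steps, and that there is no other dependence. Give exponent $0$ to classical eavesdropping and to the two execution steps, and exponent $1$ to all other steps. The laboratory then carries total weight $2$, but only weight $1$ within each chain, so \eqref{eq:cond} holds. The factors in \eqref{eq:Gex} become
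\[
a\approx1.573\times10^{-3},\qquad b\approx2.458\times10^{-3},\qquad c\approx1.229\times10^{-2}.
\]
The resulting bounds are attained. Take one uniform cause $U$ for the access pair and one for each apparatus--execution pair, and set $X_i=\mathbf 1\{U>1-p_i\}$ within each pair. Each pair then succeeds with the smaller of its two probabilities.

\paragraph{Unknown Causes of Overlap Two.}
Now allow any number of unidentified causes, each affecting at most two steps of either chain. Allow also latent correlations up to $1/8$ within each chain. Then $\max\{\omega,\lambda\}\le2$. At $r=p^{1/2}$ the factors are
\[
a\approx0.02128,\qquad b\approx0.02172,\qquad c\approx0.08413 .
\]
They lie below the smallest probabilities of their segments, which are $0.16$, $0.08$ and $0.16$. All three segments are therefore $2$-balanced, and so is each chain taken alone. Theorem~\ref{thm:exact} gives the exact worst cases.

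\begin{table}[htb!]
\centering\small
\begin{tabular}{|l|c|c|c|l|}
\hline
\textbf{Assumption} & \textbf{PNS} & \textbf{Blinding} & \textbf{Either attack} & \textbf{Status}\\\hline
Independence & $2.14\times10^{-7}$ (10) & $3.21\times10^{-6}$ (15) & $3.42\times10^{-6}$ (15) & exact value\\
Correlation $\le1/80$ & $8.64\times10^{-7}$ (10) & $1.02\times10^{-5}$ (15) & $1.10\times10^{-5}$ (15) & upper bound\\
Two named resources & $3.87\times10^{-6}$ (15) & $1.93\times10^{-5}$ (15) & $2.31\times10^{-5}$ (15) & exact maximum\\
Overlap two & $4.62\times10^{-4}$ (20) & $1.79\times10^{-3}$ (20) & $2.21\times10^{-3}$ (20) & exact maximum\\\hline
\end{tabular}
\caption{Success probabilities to three figures, with the rating $R$ in parentheses. The entries in the second row are rounded upwards.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} collects the results. Two shared resources can already move PNS from Medium to High. At overlap two, PNS can rise by two likelihood levels and reach the same rating as detector blinding. The probability that either attack succeeds can then be about $650$ times its independent estimate.

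\subsection{Discussion and Practical Implications}

\paragraph{Comparison with Earlier Bounds.}
With only two chains, adding their separate Finner bounds loses little. For larger libraries the loss can be exponential. Consider an attack with $n$ stages, each of which can be passed by either of two routes. Every route consists of $M\ge2$ steps of its own, each of probability $1/2$. Assume shared causes of overlap at most $M$.
\begin{itemize}
\item \emph{Chain by chain.} Finner's inequality bounds each of the $2^n$ chains by $2^{-n}$, so the union bound is $1$. Harris's inequality \cite{Harris} improves this to $1-(1-2^{-n})^{2^n}$, which still exceeds $1-1/e$.
\item \emph{Stage by stage.} Each stage succeeds with probability at most $3/4$, by Harris's inequality. A cause meets at most $M$ stages, since otherwise some chain would contain $M+1$ steps of its scope. Finner's inequality then gives $(3/4)^{n/M}$.
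\item \emph{Theorem~\ref{thm:exact}.} The routes are the segments, and they are $M$-balanced. The worst case is exactly $(3/4)^n$.
\end{itemize}

\paragraph{Relation to Classical Inequalities.}
For a single chain, \eqref{eq:upper} is Finner's inequality restricted to increasing events. For $\cK=\{\{1\},\{2\}\}$ and $x=(1,1)$, it is equivalent to Harris's inequality $\Pr(X_1=X_2=1)\ge p_1p_2$.

It also gives the BK inequality for increasing events $D$ and $E$ of independent bits. Treat each bit as a cause with two identical steps. Form a chain from each minimal witness of $D$ among the first copies, together with each disjoint minimal witness of $E$ among the second copies. Then $\Psys$ is the probability that $D$ and $E$ occur disjointly. The overlap is $1$, so $\Psys\le G(p)\le\Pr(D)\Pr(E)$.

\paragraph{Limitations and Validation.}
Monotonicity cannot be dropped, although Finner's single-chain inequality does not need it. If $\cK=\{\{1\},\{2\}\}$ and $X_2=1-X_1$ is a fair bit, then $\Psys=1>G(p^x)$ for all $x\in(0,1]^2$. The method therefore does not cover conditions that favour one step at the expense of another.

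The overlap is an assumption that the analyst must justify. If one cause can control every step of a chain, the worst case for that chain is $\min_ip_i$. For unbalanced segments the bounds remain valid but need not be attained at the given $p$, and we do not determine the exact worst case in general.

The numerical values above follow by arithmetic from Table~\ref{tab:steps}. They inherit the uncertainty of the expert scores in \cite{SQOUT}, and no empirical validation is claimed.

%=========================================================
\section{Conclusions}\label{sec:concl}

Dependent kill-chain steps can be rated without estimating conditional probabilities. For any library, it suffices to raise the step probabilities to suitable powers and evaluate the independent model. We determined exactly which powers are safe under shared causes, found the least safe global parameter when diffuse correlation is added, and showed that the resulting value is the true worst case for balanced libraries.

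Two questions remain open. One is the exact worst case for unbalanced libraries. The other is whether a comparable bound exists for steps with graded outcomes, such as the partial extraction of a key.

\end{document}
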